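\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cores}{\operatorname{cor}}

\title[Integral motives and a local-global principle]
{Integral motives, a local-global principle, and Galois characters}
\author{Claude}
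\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove a local-global principle for decompositions of integral Chow motives. It holds for any motive over any field, provided that all summands but one are rationally finite-dimensional.

We deduce a necessary and sufficient condition for lifting projectors of a geometrically split motive from finite to integral coefficients. It extends a theorem of Semenov and Zhykhovich and requires neither Rost nilpotence nor inner type. In outer type we find an obstruction at the real place.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the passage from finite to {\it integral} coefficients in decompositions of Chow motives.

For quadrics this passage is understood by the work of Vishik \cite{Vi} and Haution \cite{Hau}. General lifting lemmas can be found in \cite[Section~2]{VY}, and twisted flag varieties of inner type are considered in \cite[Thm.~2.16]{PSZ}. Our starting point is a theorem of Semenov and Zhykhovich \cite[Thm.~3.4]{SZ}. They assume that the motive of a smooth projective variety $X$ is split by a finite Galois extension $E/F$, that $X$ satisfies Rost nilpotence, and that $X$ is of inner type, i.e. the Galois group acts trivially on $\CH(X_E)$. For a summand $M$ of the motive of $X$ they show that a decomposition of $M_E$ descends to $F$, up to isomorphism of the summands, as soon as it descends modulo each prime divisor of $[E:F]$. These assumptions are restrictive. Most varieties have no splitting field, Rost nilpotence has been established only for special classes (see \cite{Ku} for a recent account), and flag varieties of outer type are in general excluded.

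Related results come from the theory of genera of lattices over orders, due to Jacobinski and Roiter \cite[\S31]{CR}. Drozd \cite{Dr} carried this theory over to categories with finitely generated groups of morphisms. Lin, Sechin, and Shinder \cite[Section~5]{LSS} recently applied it to numerical motives and to twisted flag varieties. It reaches Chow motives when the numerically trivial correspondences are nilpotent with {\it integral} coefficients, and in that case it offers another route to the existence statements below. We make no finiteness or nilpotence assumption on Chow groups with integral or finite coefficients.

Section~\ref{secmain} contains the main result, Theorem~\ref{main}. Let $M$ be any integral motive, and let a decomposition of $M\otimes\Q$ be given in which all summands but one are finite-dimensional in the sense of Kimura. We show that, up to isomorphism, it comes from a decomposition of $M$ if and only if a compatible decomposition exists modulo every prime. Moreover, the integral projectors can be prescribed modulo any integer. For example, a complex abelian variety has an integral Chow--K\"unneth decomposition if and only if it has one modulo every prime.

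In fact we use only a weak consequence of finite-dimensionality (Definition~\ref{spectrum}), which conjecturally holds for all rational motives. We are not able to remove this hypothesis altogether. Without it we obtain the required summands inside $M\oplus M$ (Proposition~\ref{stable}).

The results of Section~\ref{secsplit} are unconditional. Theorem~\ref{split} determines exactly which decompositions of a geometrically split motive lift to $\Z$. The Galois characters of the summands at the different primes must be integer-valued, must agree, and must be afforded by {\it real} representations. In inner type this is the theorem of Semenov and Zhykhovich without Rost nilpotence and for an arbitrary finite splitting field. Theorem~\ref{summands} gives a similar criterion for the geometrically split summands of the motive of an {\it arbitrary} smooth projective variety. We also extend the relative Krull-Schmidt principle \cite[Prop.~5.3]{SZ} to outer type.

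In the last section we show that these conditions cannot be weakened. The real obstruction occurs already for a twisted flag variety, and there is no non-trivial Galois group for which characters can always be replaced by ranks.

Our proof replaces the surjectivity of $\mathrm{SL}_r(\Z)\to\mathrm{SL}_r(\Z/m\Z)$, used in \cite{SZ}, by an approximation of elementary automorphisms in a completed endomorphism ring. Such approximations are familiar from Milnor and Karoubi patching in $K$-theory. The elimination argument goes back to Bass \cite{Bass}, and the relation between stable rank and density of units to Rieffel \cite{Ri}. Rost nilpotence is avoided because a correspondence which is divisible by $n$ and killed by a power of $n$ is always nilpotent.

\section{Chow motives and their completions}

Let $F$ be a field. We use the category of Chow motives over $F$ with coefficients in a commutative ring $\Lambda$ from \cite[\S64]{EKM}. A motive is called {\it integral} if $\Lambda=\Z$ and {\it rational} if $\Lambda=\Q$. We write $M(X)$ for the integral motive of a smooth projective variety $X$ and $\Lambda(d)$ for the Tate motives. For an integral motive $M$ we have $\End(M\otimes\Lambda)=\End(M)\otimes\Lambda$. We abbreviate $M\otimes\Z/n\Z$ to $M/n$ and $M\otimes\Z[1/n]$ to $M[1/n]$.

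A {\it decomposition} of a ring is a tuple $e=(e_0,\ldots,e_k)$ of orthogonal idempotents, possibly zero, with sum $1$. Decompositions of a motive are the same as decompositions of its endomorphism ring. Two of them are conjugate by a unit if and only if the summands with equal indices are isomorphic. We use the following standard facts \cite[\S21]{Lam}.

\begin{lemma}\label{idem}
Let $I$ be a two-sided ideal of a ring $R$.
\begin{enumerate}
\item If $I$ consists of nilpotent elements, or if $R$ is $I$-adically complete, then every decomposition of $R/I$ lifts to $R$.
\item If $I$ lies in the Jacobson radical, then two decompositions of $R$ which are conjugate in $R/I$ are conjugate in $R$.
\end{enumerate}
\end{lemma}

For any abelian group $A$ the group $\widehat A=\varprojlim A/n^rA$ is $n$-adically complete, and $\widehat A/n^r\widehat A=A/n^rA$ for all $r$ \cite[Tag 05GG]{St}.

Let $p$ be a prime. Replacing the Chow groups by their $p$-adic completions in the construction of motives, we get the category of {\it $p$-complete motives}. Its endomorphism rings are $p$-adically complete, so idempotents and isomorphisms lift from $\Z/p\Z$-coefficients. Hence every motive $P$ with $\Z/p\Z$-coefficients is the reduction of a $p$-complete motive $\widehat P$, which is unique up to isomorphism.

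Inverting $p$ in this category and taking the idempotent completion, we obtain a $\Q_p$-linear category $\mathcal C_p$. We denote by $\eta_p(P)$ the image of $\widehat P$ in $\mathcal C_p$. A rational motive $N$ also has an image in $\mathcal C_p$, denoted by $\eta_p(N)$. Thus $\mathcal C_p$ is a place where the two kinds of motives can be compared. For an integral motive $M$ with $R=\End(M)$ we put
$$\eta_p(M)=\eta_p(M\otimes\Q)\simeq\eta_p(M/p).$$
Its endomorphism ring is $\widehat R_p[1/p]$, where $\widehat R_p=\varprojlim R/p^rR$.

\begin{dfn}\label{spectrum}
A rational motive $N$ has {\it finite spectrum} if for every $x\in\End(N)$ the endomorphism $x+t\cdot\mathrm{id}$ is invertible for all but finitely many $t\in\Q$.
\end{dfn}

\begin{example}\label{kimura}
Let $N$ be finite-dimensional in the sense of Kimura. Then the numerically trivial endomorphisms of $N$ form a nilpotent ideal (\cite[Prop.~7.5]{Ki}, \cite[Prop.~9.1.14]{AK}). The quotient of $\End(N)$ by this ideal is a finite-dimensional $\Q$-algebra, so $N$ has finite spectrum. This applies to the summands of motives of abelian varieties and of products of curves.

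By the Kimura--O'Sullivan conjecture all rational motives should have finite spectrum. This would also follow from the conservativity of one Weil cohomology.
\end{example}

\section{Integral motives of arbitrary varieties}\label{secmain}

Let $M$ be an integral motive over $F$, put $R=\End(M)$, and fix a decomposition
\begin{equation}\label{dec}
M\otimes\Q=N_0\oplus N_1\oplus\ldots\oplus N_k.
\end{equation}

\begin{dfn}
The decomposition \eqref{dec} is {\it $\Z$-admissible} if there is a decomposition $M=M_0\oplus\ldots\oplus M_k$ with $M_i\otimes\Q\simeq N_i$ for all $i$.

A decomposition $M/p=P_0\oplus\ldots\oplus P_k$ is {\it compatible} with \eqref{dec} if $\eta_p(P_i)\simeq\eta_p(N_i)$ for all $i$. If one exists, then \eqref{dec} is called {\it $p$-admissible}. A decomposition of $M/n$ is compatible if its reductions modulo all prime divisors of $n$ are.
\end{dfn}

In the setting of \cite[Thm.~3.4]{SZ} these notions of admissibility agree with the ones used there, by Lemma~\ref{transfer} below.

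\begin{example}\label{good}
For a suitable $n$ the decomposition \eqref{dec} is induced by a decomposition of $R[1/n]$. If $p\nmid n$, then the homomorphism $R[1/n]\to\widehat R_p$ shows that \eqref{dec} is $p$-admissible. So only finitely many primes impose a condition.
\end{example}

\begin{thm}\label{main}
Let $M$ be an integral motive over a field. Assume that the motives $N_1,\ldots,N_k$ in \eqref{dec} have finite spectrum; the motive $N_0$ is arbitrary.
\begin{enumerate}
\item The decomposition \eqref{dec} is $\Z$-admissible if and only if it is $p$-admissible for every prime $p$.
\item In this case, for every $n\ge1$, every compatible decomposition of $M/n$ is the reduction of a decomposition $M=\bigoplus M_i$ with $M_i\otimes\Q\simeq N_i$. If \eqref{dec} is induced by a decomposition $M[1/n]=\bigoplus N_i'$, then one can also achieve $M_i[1/n]\simeq N'_i$.
\end{enumerate}
\end{thm}

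\begin{proof}
Reduction modulo $p$ shows that $\Z$-admissibility implies $p$-admissibility. Assume now that \eqref{dec} is $p$-admissible for all $p$, and let $\varepsilon$ be a compatible decomposition of $R/nR$. We prove the conclusion of (2). The case $n=1$ then gives (1).

Choose a squarefree $n'$ prime to $n$ such that \eqref{dec} is defined over $\Z[1/nn']$; if the $N_i'$ are given, take $n'=1$. By the Chinese Remainder Theorem $\varepsilon$ extends to a compatible decomposition modulo $nn'$. Replacing $n$ by $nn'$, we may therefore assume that \eqref{dec} is induced by a decomposition $e$ of $R[1/n]$. We may also assume that $n>1$.

It suffices to find a decomposition of $R$ which reduces to $\varepsilon$ and is conjugate to $e$ in $R[1/n]$. We do this in four steps.

\smallskip
{\bf Step 1.} (From $\Z/n\Z$ to the completion).
Put
$$\widehat R=\varprojlim R/n^rR=\prod_{p\mid n}\widehat R_p,\qquad
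B=\widehat R[1/n]=\prod_{p\mid n}\End(\eta_p(M)).$$
The ring $B$ is a $\Q$-algebra, so it receives a homomorphism from $R\otimes\Q$. Let $B_0$ be the image of $\widehat R$ in $B$. Since $B=\bigcup_r n^{-r}B_0$, the subgroups $n^rB_0$ form a basis of neighbourhoods of zero for a ring topology on $B$, which need not be Hausdorff. The image of $R[1/n]$ is dense in $B$. All elements of $1+nB_0$ are invertible, because $\widehat R$ is complete.

By Lemma~\ref{idem} we can lift $\varepsilon$ to a decomposition $f$ of $\widehat R$. Compatibility means that there is $u\in B^\times$ such that
\begin{equation}\label{conj}
f_i=ue_iu^{-1}\quad\text{in $B$ for all $i$.}
\end{equation}

{\bf Step 2.} (From units to elementary units).
A ring $S$ has {\it stable rank one} if, whenever $a'a+c=1$ in $S$, there is $t\in S$ such that $a+tc$ is a unit. We claim that $e_iBe_i$ has stable rank one for $i\ge1$.

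Let $a'a+c=e_i$ in $e_iBe_i$. Choose $y\in e_iR[1/n]e_i$ so close to $a'$ that $(y-a')a\in nB_0$, and put $a''=y+n^re_i$. Since $N_i$ has finite spectrum, for all large $r$ the element $a''$ is invertible in $\End(N_i)$, and hence in $e_iBe_i$. For large $r$ we also have $z=(a''-a')a\in nB_0$. Then $1+z\in B^\times$, so $a''a+c=e_i+z$ is a unit of $e_iBe_i$. Thus $a+(a'')^{-1}c$ is a unit, as claimed.

Call a unit of $B$ {\it elementary} if it has the form $1+x$ with $x\in e_iBe_j$ and $i\ne j$. Its inverse is $1-x$.

\begin{lemma}\label{gauss}
Let $(e_0,\ldots,e_k)$ be a decomposition of a ring $B$ such that $e_iBe_i$ has stable rank one for $i\ge1$. Then every $u\in B^\times$ can be written as $gd$, where $g$ is a product of elementary units and $d$ commutes with all $e_i$.
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the group generated by the elementary units, and let $\mathcal D$ be the group of units commuting with all $e_i$. As $\mathcal D$ normalizes $\mathcal E$, the set $\mathcal{ED}$ is a group. We show that $u\in\mathcal{ED}$ by induction on $k$, the case $k=0$ being trivial.

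Put $\alpha=e_k$ and $\beta=1-e_k$. The group $\mathcal E$ contains $1+\alpha B\beta$ and $1+\beta B\alpha$. We have
$$(\alpha u^{-1}\alpha)(\alpha u\alpha)+\alpha u^{-1}\beta u\alpha=\alpha.$$
So there is $t\in\alpha B\alpha$ such that $\alpha(1+tu^{-1}\beta)u\alpha$ is a unit of $\alpha B\alpha$. Replacing $u$ by $(1+tu^{-1}\beta)u$, we may assume that $a=\alpha u\alpha$ has an inverse $a^{-1}$ in $\alpha B\alpha$. Then
$$(1-\beta ua^{-1})\,u\,(1-a^{-1}u\beta)=a+v=(a+\beta)(\alpha+v)$$
for some unit $v$ of $\beta B\beta$. The factor $a+\beta$ lies in $\mathcal D$. The factor $\alpha+v$ lies in $\mathcal{ED}$ by the induction hypothesis for $\beta B\beta$.
\end{proof}

The factor $d$ has no effect in \eqref{conj}. So we may assume that
$$u=(1+x_1)\cdots(1+x_s),\qquad x_l\in e_{i_l}Be_{j_l},\quad i_l\ne j_l.$$

{\bf Step 3.} (From the completion to $\Z[1/n]$).
For any $y_l\in e_{i_l}R[1/n]e_{j_l}$ the element $h=(1+y_1)\cdots(1+y_s)$ is a unit of $R[1/n]$ with inverse $(1-y_s)\cdots(1-y_1)$. Hence $he_ih^{-1}$ is a polynomial expression in the $y_l$, and its value at $(x_l)$ is $f_i$. By density and continuity we can choose the $y_l$ so that $he_ih^{-1}-f_i\in nB_0$ for all $i$. We replace $e$ by $heh^{-1}$. Then
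\begin{equation}\label{close}
e_i-f_i\in nB_0\quad\text{for all $i$.}
\end{equation}

{\bf Step 4.} (From $\Z[1/n]$ to $\Z$).
Fix $i$. By \eqref{close} there is $z\in\widehat R$ which reduces to $\varepsilon_i$ modulo $n$ and has the same image in $B$ as $e_i$. Write $e_i=a/n^r$ with $a\in R$. Multiplying the numerator and the denominator by a power of $n$, we may assume that $a=n^rz$ in $\widehat R$.

Let $b\in R$ be any lift of $\varepsilon_i$. The element $a-n^rb$ vanishes in $\widehat R/n^{r+1}\widehat R=R/n^{r+1}R$, so $a-n^rb=n^{r+1}c$ with $c\in R$. Put $\rho_i=b+nc$. Then $\rho_i$ reduces to $\varepsilon_i$, and it maps to $e_i$ in $R[1/n]$, because $n^r\rho_i=a$.

Consequently $(\rho_0,\ldots,\rho_k)$ is a decomposition modulo the ideal
$$J=nR\cap\Ker(R\to R[1/n]).$$
An element of $J$ has the form $nx$, where $x$ is killed by a power of $n$. Hence $(nx)^j=n^jx^j=0$ for large $j$. By Lemma~\ref{idem} there is a decomposition $\pi$ of $R$ with $\pi_i\equiv\rho_i \bmod J$. It reduces to $\varepsilon$ modulo $n$ and equals $e$ in $R[1/n]$.
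\end{proof}

The hypothesis on the $N_i$ was used only in Step 2. Without it we have the following statement.

\begin{prop}\label{stable}
Let \eqref{dec} be any decomposition which is $p$-admissible for all $p$. Then $M\oplus M\simeq M_0\oplus\ldots\oplus M_k\oplus M'$, where $M_i\otimes\Q\simeq N_i$, $M'\otimes\Q\simeq M\otimes\Q$, and $M'/p\simeq M/p$ for all $p$.
\end{prop}
\begin{proof}
Choose $n$, $e$, $f$, and $u$ as in Step 1. Append to $e$ and $f$ the identity of the second copy of $M$. The resulting decompositions of the matrix ring $\mathrm M_2(B)$ are conjugate by $\mathrm{diag}(u,u^{-1})$. By Whitehead's lemma this matrix is a product of upper and lower unitriangular matrices. Approximate their entries by elements of $R[1/n]$ as in Step 3, and apply Step 4 to $\mathrm M_2(R)$.
\end{proof}

For finite-dimensional motives compatibility is a numerical condition. Let $A$ be the quotient of $R\otimes\Q$ by numerical equivalence. The image of $R$ in $A$ is a lattice, so there is a homomorphism $\widehat R_p[1/p]\to A\otimes\Q_p$.

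\begin{prop}\label{num}
Assume that $M\otimes\Q$ is finite-dimensional. Let $e$ be the decomposition of $R\otimes\Q$ given by \eqref{dec}, and let $f$ be a decomposition of $\widehat R_p$. Then the reduction of $f$ modulo $p$ is compatible with \eqref{dec} if and only if $e$ and $f$ are conjugate in $A\otimes\Q_p$.
\end{prop}
\begin{proof}
We use the notation of Step 1 with $n=p$. Let $I=\Ker(R\to A)$. Since $R/I$ is a lattice, $I$ is a direct summand of the abelian group $R$. Therefore $B\to A\otimes\Q_p$ is surjective, and the image of $I[1/p]$ is dense in its kernel $K$.

By Example~\ref{kimura} we have $(I\otimes\Q)^d=0$ for some $d$. By continuity $x^d\in pB_0$ for every $x\in K$. Hence $1-x^d$ is invertible, and so is $1-x$. Thus $K$ lies in the Jacobson radical of $B$, and Lemma~\ref{idem}(2) applies.
\end{proof}

For a smooth projective complex variety $X$, a {\it Chow--K\"unneth decomposition} with $\Lambda$-coefficients is a decomposition of $M(X)\otimes\Lambda$ whose projectors act on $H^*(X,\Lambda)$ as the projections to the groups $H^i(X,\Lambda)$.

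\begin{cor}
Let $X$ be a smooth projective complex variety with finite-dimensional rational motive and torsion-free integral cohomology, e.g. an abelian variety. Then $X$ has an integral Chow--K\"unneth decomposition if and only if it has one with $\Z/p\Z$-coefficients for every prime $p$.
\end{cor}
\begin{proof}
Only sufficiency needs a proof. Let $M=M(X)$, and let $R_h$ be the image of $R$ in $\End H^*(X,\Z)$. Lift the given decomposition modulo $p$ to a decomposition $f$ of $\widehat R_p$. An idempotent matrix over $\Z_p$ which is congruent to $0$ or $1$ modulo $p$ equals $0$ or $1$. So the images of the $f_i$ in $R_h\otimes\Z_p$ are the K\"unneth projectors.

These projectors are defined over $\Q$, hence they lie in $R_h\otimes\Q$. By Example~\ref{kimura} and Lemma~\ref{idem} they lift to a decomposition $e$ of $R\otimes\Q$. Since $R\to A$ factors through $R_h$, Proposition~\ref{num} shows that $e$ is $p$-admissible for all $p$. Theorem~\ref{main} gives a decomposition of $M(X)$ whose $i$-th summand has cohomology only in degree $i$.
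\end{proof}

\section{Geometrically split motives}\label{secsplit}

A motive is {\it split} if it is a finite sum of Tate motives, and {\it geometrically split} if it is split over a finite extension of $F$. For ordinary Chow motives it is equivalent, by specialization, to allow arbitrary extensions. We fix an algebraic closure $\bar F$ and put $\Gamma_F=\Aut(\bar F/F)$.

For a geometrically split integral motive $M$ let
$$V(M)=\bigoplus_d V_d(M),\qquad V_d(M)=\Hom(\Z(d),M_{\bar F}).$$
This is a graded lattice on which $\Gamma_F$ acts through a finite quotient. Its graded character, i.e. the family of the characters of the $V_d(M)$, is denoted by $\chi(M)$. We use the same notation for rational motives, $p$-complete motives, and objects of $\mathcal C_p$.

If $P$ is a geometrically split motive with $\Z/p\Z$-coefficients, then $\widehat P$ is split by the same fields as $P$, and we put $\chi(P)=\chi(\widehat P)$. Note that this character takes values in $\Z_p$, and that $\chi(M/p)=\chi(M)$. When the Galois action is trivial, $\chi$ records just the ranks, that is, the Poincar\'e polynomial.

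\begin{lemma}\label{transfer}
The functor $V$ from geometrically split rational motives (resp. geometrically split objects of $\mathcal C_p$) to graded representations of $\Gamma_F$ over $\Q$ (resp. $\Q_p$) is fully faithful.

In particular, a geometrically split rational motive $N$ has finite spectrum, and for $P$ as above $\eta_p(P)\simeq\eta_p(N)$ if and only if $\chi(P)=\chi(N)$.
\end{lemma}
\begin{proof}
Let $E/F$ be a finite normal extension splitting two given objects. On Chow groups $\cores\circ\res=[E:F]$, and $\res\circ\cores$ is a positive multiple of the sum of the elements of $\Aut(E/F)$. These identities pass to the completions. So the morphisms over $F$ are exactly the invariant morphisms over $E$.
\end{proof}

The next lemma is classical.

\begin{lemma}\label{hasse}
Let $\chi$ be an integer-valued character of a finite group $\Gamma$. If $\chi$ is afforded by a representation over $\R$ and by a representation over $\Q_p$ for each $p$ dividing $|\Gamma|$, then it is afforded by a representation over $\Q$.
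\end{lemma}
\begin{proof}
The irreducible complex characters belonging to a simple factor $S$ of $\Q[\Gamma]$ are Galois conjugate, so they occur in $\chi$ with the same multiplicity $\mu_S$. The character $\chi$ is afforded over a field $\Omega\supset\Q$ if and only if, for every $S$, the index of each simple factor of $S\otimes\Omega$ divides $\mu_S$ \cite[\S12.2]{Se}. For $\Omega=\Q_p$ with $p\nmid|\Gamma|$ these indices are $1$ \cite[\S41]{Re}. Finally, the index of $S$ is the least common multiple of its local indices by the Albert--Brauer--Hasse--Noether theorem \cite[\S32]{Re}.
\end{proof}

\begin{thm}\label{split}
Let $M$ be an integral motive which is split by a finite extension $E/F$, and let $n>1$ be divisible by all prime divisors of $[E:F]$.

A decomposition $M/n=P_1\oplus\ldots\oplus P_k$ is the reduction of a decomposition of $M$ if and only if for every $i$ the following conditions hold:
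\begin{enumerate}
\item[(a)] the graded characters $\chi(P_i/p)$, $p\mid n$, are integer-valued and coincide;
\item[(b)] their common value $\chi_i$ is afforded by a graded real representation.
\end{enumerate}
\end{thm}
\begin{proof}
If $P_i=M_i/n$, then $\chi(P_i/p)=\chi(M_i)$, so the conditions are necessary.

Put $V=V(M)$ and $m=[E:F]$. Let $\Gamma$ be the image of $\Gamma_F$ in $\Aut(V)$. Since $\Aut(\bar F/E)$ acts trivially, $|\Gamma|$ divides $m$. We identify $\End(M_E)$ with the ring of degree-preserving endomorphisms of $V$ and consider
$$\res\colon\End(M)\to\End(M_E)^\Gamma.$$
Its kernel is killed by $m$, since $\cores\circ\res=m$. If $x$ is $\Gamma$-invariant, then $cx=\res(y)$ for some $y$ and some integer $c\ne0$ by Lemma~\ref{transfer}. Hence $c\cdot\res(\cores(x))=cmx$, and so $\res(\cores(x))=mx$. Thus the cokernel is killed by $m$ as well, and
\begin{equation}\label{away}
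\End(M[1/n])=\End(M_E[1/n])^\Gamma.
\end{equation}

Assume (a) and (b). By Lemma~\ref{hasse} each $\chi_i$ is afforded over $\Q$. As $\sum\chi_i=\chi(M)$, we have $V\otimes\Q=W_1\oplus\ldots\oplus W_k$ with graded subrepresentations $W_i$ of character $\chi_i$. The filtration of $V[1/n]$ by its intersections with the spaces $W_1\oplus\ldots\oplus W_j$ has $\Z[1/n]$-free quotients. It splits equivariantly by averaging, because $|\Gamma|$ is invertible in $\Z[1/n]$.

By \eqref{away} we get a decomposition $M[1/n]=\bigoplus N_i'$ with $\chi(N'_i\otimes\Q)=\chi_i$. The induced decomposition of $M\otimes\Q$ is $p$-admissible for $p\nmid n$ by Example~\ref{good}, and the given decomposition of $M/n$ is compatible with it by Lemma~\ref{transfer}. Now apply Theorem~\ref{main} with $N_0=0$.
\end{proof}

\begin{cor}\label{inner}
Let $M$ be an integral motive split by a finite extension $E/F$, and assume that $\Gamma_F$ acts trivially on $V(M)$. Let $M_E=\widetilde M_1\oplus\ldots\oplus\widetilde M_k$.

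There is a decomposition $M=\bigoplus M_i$ with $(M_i)_E\simeq\widetilde M_i$ if and only if for every prime $p$ dividing $[E:F]$ there is a decomposition $M/p=\bigoplus P_{i,p}$ with $(P_{i,p})_E\simeq\widetilde M_i/p$.
\end{cor}
\begin{proof}
If $E\ne F$, apply Theorem~\ref{split} to the product $n$ of these primes.
\end{proof}

\begin{rem}
Corollary~\ref{inner} contains \cite[Thm.~3.4]{SZ}. For a twisted flag variety of an absolutely simple group of outer type, $\Gamma_F$ acts through a subgroup of $S_3$. Every integer-valued character of such a group is afforded over $\Q$. So for these varieties condition (a) alone is the lifting criterion.
\end{rem}

\begin{cor}\label{primary}
Let $X$ be a twisted flag variety, of inner or outer type, with a splitting field whose degree is a power of a prime $p$. Let $M$ be a direct summand of $M(X)$. Then every decomposition of $M/p$ lifts to $M$, and $M$ is indecomposable if and only if $M/p$ is.

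Moreover, the relative Krull-Schmidt principle holds: any two decompositions of $M(X)$ into indecomposable motives have, after a permutation, summands which are isomorphic over $\bar F$.
\end{cor}
\begin{proof}
The Galois group acts on $V(M(X))$ through a $p$-group $\Gamma$ and permutes the Schubert classes. A transitive permutation $\Z_p[\Gamma]$-lattice is indecomposable, since its reduction has a one-dimensional space of invariants. By the Krull-Schmidt theorem for $\Z_p[\Gamma]$, every summand of $V_d(M(X))\otimes\Z_p$ is a permutation lattice. So (a) and (b) always hold for $n=p$, which proves the first claim.

If $M/p=0$, then $V(M)=0$. In this case $\mathrm{id}_M$ is divisible by $p$ and killed by a power of $p$, whence $M=0$. The claim on indecomposability follows. Finally, the Krull-Schmidt theorem holds for $M(X)/p$ \cite[Cor.~35]{CM}, and a split integral motive is determined by its reduction modulo $p$.
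\end{proof}

We now drop all assumptions on the ambient motive.

\begin{thm}\label{summands}
Let $M$ be an arbitrary integral motive over $F$, and let $\chi_1,\ldots,\chi_k$ be integer-valued graded characters of the Galois group of a finite Galois extension of $F$. The following are equivalent.
\begin{enumerate}
\item The motive $M$ has a direct summand $M_1\oplus\ldots\oplus M_k$, where $M_i$ is geometrically split and $\chi(M_i)=\chi_i$.
\item All $\chi_i$ are afforded over $\R$, and for every prime $p$ the motive $M/p$ has a direct summand $P_{1,p}\oplus\ldots\oplus P_{k,p}$, where $P_{i,p}$ is geometrically split and $\chi(P_{i,p})=\chi_i$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2). Assume (2), and let $P_{0,p}$ be a complement of the given summand of $M/p$. By Lemma~\ref{hasse} there are sums $N_i$ of Tate twists of rational Artin motives with $\chi(N_i)=\chi_i$. Put $N=N_1\oplus\ldots\oplus N_k$. By Lemma~\ref{transfer} we have $\eta_p(N_i)\simeq\eta_p(P_{i,p})$, so $\eta_p(N)$ is a direct summand of $\eta_p(M)$ for every $p$.

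Fix one $p$. Approximate the inclusion of this summand and the projection to it by morphisms $\alpha\colon N\to M\otimes\Q$ and $\beta\colon M\otimes\Q\to N$. If the approximation is close enough, then $\beta\alpha$ is invertible in $\End(\eta_p(N))=\End(N)\otimes\Q_p$, and hence in the finite-dimensional algebra $\End(N)$. Thus
$$M\otimes\Q\simeq N_0\oplus N_1\oplus\ldots\oplus N_k$$
for some $N_0$.

A module with a semilocal endomorphism ring cancels from direct sums \cite[(20.11)]{Lam}. Applying this to the projective $\End(\eta_p(M))$-module corresponding to $\eta_p(N)$, we get $\eta_p(N_0)\simeq\eta_p(P_{0,p})$ for every $p$. So all the given decompositions are compatible with that of $M\otimes\Q$.

Choose a squarefree $n$ such that the latter is defined over $\Z[1/n]$, together with isomorphisms of $(N_i)_{\bar F}$, $i\ge1$, with sums of Tate motives. Theorem~\ref{main} gives $M=\bigoplus M_i$ such that $M_i/p=P_{i,p}$ for $p\mid n$, and such that $M_i[1/n]$ is geometrically split with character $\chi_i$ for $i\ge1$.

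It remains to show that $K=(M_i)_{\bar F}$ is split for $i\ge1$. There is a motive $T=\bigoplus_d\Z(d)^{\oplus r_d}$ with $K[1/n]\simeq T[1/n]$ and $K/p\simeq T/p$ for all primes $p$. So the composition pairing
$$\Hom(K,\Z(d))\times\Hom(\Z(d),K)\to\Z$$
has rank $r_d$ over $\Q$ and modulo every prime. After dividing by its kernels, it becomes a perfect pairing of lattices of rank $r_d$. There are no non-zero morphisms between different Tate motives, so $K\simeq T\oplus C$ for some $C$. Comparing ranks, we find $C[1/n]=0$ and $C/p=0$ for all $p$. Hence $\mathrm{id}_C$ is divisible by $n$ and killed by a power of $n$, and $C=0$.
\end{proof}

\section{Counterexamples in outer type}

We show first that condition (b) of Theorem~\ref{split} does not follow from (a). Let $L/F$ be a Galois extension with the group
$$\Gamma=\langle a,b\mid a^5=b^4=1,\ bab^{-1}=a^{-1}\rangle$$
of order $20$. Put $H=\langle a\rangle$ and $K=L^H$, and consider
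$$M=M(\Spec L)\oplus M(\Spec K),\qquad V=V(M)=\Z[\Gamma]\oplus\Z[\Gamma/H].$$
Decompositions of $M$ and of its $p$-completion are the same as equivariant decompositions of $V$ and of $V\otimes\Z_p$.

The twist $M(1)$ is a direct summand of the motive of the twisted flag variety $R_{L/F}(\mathbb P^1)\times R_{K/F}(\mathbb P^1)$; it corresponds to the one-dimensional Schubert cells. This variety is split by $L$ and satisfies Rost nilpotence \cite{CGM}. So the next proposition also shows that \cite[Thm.~3.4]{SZ} becomes false if the assumption of inner type is simply omitted.

\begin{prop}
Let $\chi=\frac12\chi(M)$. For every prime $p$ the motive $M/p$ is a sum of two motives of rank $12$ with character $\chi$. The motive $M$ has no direct summand of rank $12$.
\end{prop}
\begin{proof}
The function $\chi$ equals $12$ at $1$, equals $2$ on $H\setminus\{1\}$, and vanishes outside $H$.

Let $p=2$. We have $\Z_2[\Gamma]=\Z_2[\Gamma/H]\times O$, where the ring $O$ is generated by $b$ and a primitive fifth root of unity. The ring $\Z_2[\Gamma/H]$ is local. The ideal $(2,b^2-1)$ lies in the radical of $O$, and the quotient is the split crossed product of $\mathbb F_{16}$ by $\mathrm{Gal}(\mathbb F_{16}/\mathbb F_4)$, i.e. $\mathrm M_2(\mathbb F_4)$. Hence $O\simeq Q\oplus Q$ as a module, with $Q$ indecomposable of rank $8$, and
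$$V\otimes\Z_2\simeq(\Z_2[\Gamma/H]\oplus Q)^{\oplus2}.$$
This gives the decomposition modulo $2$. By the Krull-Schmidt theorem it also shows that every summand of rank $12$ of $V\otimes\Z_2$ has character $\chi$.

Let $p=5$, and let $\mu\colon\Gamma/H\to\Z_5^\times$ be a faithful character. Put $U=\Z_5[\Gamma/\langle b\rangle]$ and let $\theta$ be its character. Then
$$V\otimes\Z_5\simeq\bigoplus_{j=0}^3(U\otimes\mu^j)\oplus\bigoplus_{j=0}^3\mu^j.$$
The summand $U\oplus(U\otimes\mu)\oplus\mu^2\oplus\mu^3$ has character $(1+\mu)(\theta+\mu^2)$. The first factor vanishes on $b^2H$ and the second one on $bH\cup b^3H$. On $H$ the product is $2(\theta+1)$. So this character is $\chi$.

For $p\nmid20$ the character $\chi$ is afforded over $\Q_p$, as in the proof of Lemma~\ref{hasse}, and the decomposition of $V\otimes\Z_p$ is obtained by averaging.

By the case $p=2$, a summand of $V$ of rank $12$ would have character $\chi$. Embed $\Gamma$ in the Hamilton quaternions by $a\mapsto e^{2\pi i/5}$, $b\mapsto j$, and let $\psi$ be the resulting irreducible character of degree $2$. It is of quaternionic type, so it has even multiplicity in every real representation \cite[\S13.2]{Se}. But
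$$\langle\chi,\psi\rangle=\tfrac1{20}\bigl(12\cdot2+2\cdot(-2)\bigr)=1.\qedhere$$
\end{proof}

Finally, we show that the characters in (a) cannot be replaced by ranks for any non-trivial group. Let now $L/F$ be any Galois extension of degree $s>1$ with group $\Gamma$. Let $q$ be a prime not dividing $s$, and let $S$ be the Severi-Brauer variety of a central division $F$-algebra of degree $q$. For every non-trivial finite group $\Gamma$ such data exist over a suitable number field.

\begin{prop}
Let $M=M(S\times\Spec L)\oplus M(\mathbb P^{q-1})^{\oplus(s-1)}$. For every prime $p$ the motive $M/p$ has a direct summand with Poincar\'e polynomial $s+t+\ldots+t^{q-1}$, but $M$ has no such summand.
\end{prop}
\begin{proof}
If $p\ne q$, then $M(S)/p$ is split by \eqref{away}. So $M/p$ has the summand
$$\bigl(M(\Spec L)\oplus\Z(1)\oplus\ldots\oplus\Z(q-1)\bigr)/p.$$
Modulo $q$ we have $M(\Spec L)/q=\Z/q\Z\oplus I$, where the Artin motive $I$ corresponds to a module of rank $s-1$ without invariants. So $M/q$ has the summand $(M(S)\oplus\Z^{\oplus(s-1)})/q$.

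Suppose that a projector $\pi$ defines a summand $M'$ of $M$ with the given polynomial. The sum $W$ of the non-trivial isotypic components of $V(M)/q$ is the part coming from $(M(S)/q)\otimes I$, and $\pi$ preserves it. Hence the action of $\pi$ on $W$ is induced by an endomorphism of this motive, which over $L$ becomes $(M(S_L)/q)^{\oplus(s-1)}$.

Our algebra remains a division algebra over $L$. So $M(S_L)/q$ is indecomposable over $L$ by \cite[Thm.~2.2.1]{Ka} and Corollary~\ref{primary}. By Rost nilpotence for $S_L$, the image of its endomorphism ring in $\End(M(S_{\bar F})/q)=(\Z/q\Z)^q$ has no non-trivial idempotents, and therefore consists of scalars. It follows that $\pi$ acts on the graded pieces $W_0,\ldots,W_{q-1}$ by the same matrix.

The lattice $V_1(M')$ has rank one and is a summand of a permutation lattice. Thus $H^1(\Gamma,V_1(M'))=0$, which forces the action on it to be trivial. So $\pi$ vanishes on $W_1$, and hence on $W_0$. Since $q\nmid s$, this means that $V_0(M')\simeq\Z^s$ has trivial action. This lattice is a direct summand of $V_0(M)=\Z[\Gamma]\oplus\Z^{s-1}$. Passing to the Tate cohomology $\widehat H^0(\Gamma,-)$, we embed $(\Z/s\Z)^s$ into $(\Z/s\Z)^{s-1}$, a contradiction.
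\end{proof}

\end{document}
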